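\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^{3}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PSL}{PSL_{2}(\mathbb{C})}
\DeclareMathOperator{\dev}{dev}

\begin{document}

\title[Collapsing hyperbolic cone-structures]{Collapsing Hyperbolic Cone-structures: A short proof of Barreto's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed, orientable, irreducible $3$-manifold. Barreto proved that $M$ is Seifert fibered or a $Sol$ manifold if it carries a collapsing sequence of hyperbolic cone structures, singular along a fixed link of uniformly bounded length, with cone angles at most $2\pi$. We give a short proof that works with one metric at a time and uses no limit space, smoothing or fibration theorem. It yields an embedded hyperbolic ball whose radius depends only on $M$ and on bounds for the length and the number of components of the link.
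\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, orientable, irreducible $3$-manifold and let $\Sigma=\Sigma_{1}\sqcup\ldots\sqcup\Sigma_{l}$, $l\geq1$, be a link in $M$. A \textit{hyperbolic cone structure} of topological type $(M,\Sigma)$ is a length metric on $M$ which is hyperbolic on $M-\Sigma$ and is modelled, along each $\Sigma_{j}$, on the edge of a wedge of $\HH$ whose two faces are glued by a rotation. The angle of the wedge is the \textit{cone angle} of $\Sigma_{j}$. All cone angles in this paper lie in $(0,2\pi]$. We write $\LL(\Sigma_{j})$ for the length of $\Sigma_{j}$.

Hodgson and Kerckhoff \cite{HK} showed that the cone angles can always be perturbed, and Kojima \cite{Koj} showed that angles not exceeding $\pi$ can be decreased all the way to zero. The study of larger angles is motivated by a question of Thurston (see \cite{Bar}).

\begin{question}\label{question}
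If $\Sigma$ is a simple closed geodesic in a closed orientable hyperbolic $3$-manifold $M$, is there a path of cone structures, with angle decreasing from $2\pi$ to $0$, that leads from $M$ to the complete structure on $M-\Sigma$?
\end{question}

One possible obstacle to continuing such a path is collapse.

\begin{definition}
A sequence $M_{i}$ of hyperbolic cone-manifolds of type $(M,\Sigma)$ \textit{collapses} if the injectivity radius of $M_{i}-\Sigma$ at $p_{i}$ tends to zero for every choice of points $p_{i}\in M-\Sigma$.
\end{definition}

Our aim is a simpler proof of the following result.

\begin{theorem}[Barreto \cite{Bar}]\label{main}
Let $\Sigma$ be a link in a closed, orientable, irreducible $3$-manifold $M$, and let $M_{i}$ be a collapsing sequence of hyperbolic cone-manifolds of type $(M,\Sigma)$ with cone angles in $(0,2\pi]$. If $\sup_{i,j}\LL_{M_{i}}(\Sigma_{j})<\infty$, then $M$ is Seifert fibered or a $Sol$ manifold.
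\end{theorem}

The proof in \cite{Bar}, the only earlier one known to us, smooths the metrics and passes to a limit Alexandrov space. It then reconstructs $M$ case by case, according to the dimension, boundary and compactness of the limit, by means of Yamaguchi's fibration theorem and the Shioya--Yamaguchi classification of collapsed $3$-manifolds \cite{SY}. We use none of these tools, and obtain a statement that is uniform in the link.

\begin{theorem}\label{uniform}
Let $M$ be a closed, orientable, irreducible $3$-manifold which is neither Seifert fibered nor a $Sol$ manifold, and let $\Lambda\geq1$. There is $\varepsilon=\varepsilon(M,\Lambda)>0$ with the following property. For every link $\Sigma\subset M$ and every hyperbolic cone structure of type $(M,\Sigma)$ with cone angles in $(0,2\pi]$ and
\begin{equation}\label{length}
\sum_{j=1}^{l}\bigl(1+\LL(\Sigma_{j})\bigr)\leq\Lambda,
\end{equation}
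some point of $M-\Sigma$ has injectivity radius at least $\varepsilon$.
\end{theorem}

Theorem \ref{main} follows at once, with $\Lambda=l\,(1+\sup_{i,j}\LL_{M_{i}}(\Sigma_{j}))$. So does Barreto's application to Question \ref{question}.

\begin{corollary}\label{cor}
On a closed orientable hyperbolic $3$-manifold, no sequence of hyperbolic cone structures of fixed topological type and bounded singular length collapses.
\end{corollary}

The proof has three steps. If the injectivity radius is small everywhere, the regions away from $\Sigma$ carry only abelian subgroups of $\pi_{1}(M-\Sigma)$. This group does not split over abelian subgroups, so one component $N$ of a thin neighborhood of $\Sigma$ carries all of it. Since $N$ has bounded diameter, a counting argument shows that short loops based in $N$ are contractible in $M$; and since $N$ is a thin neighborhood of a curve of bounded length, it is covered by two sets with small components. The resulting cover of $M$ by three sets forces $H_{3}(M)=0$.

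The techniques are adapted from earlier work. The first step is the commutator argument of Zassenhaus and Kazhdan--Margulis; the Margulis lemma is applied to cone-manifolds in \cite{Koj,BLP,Bar2}. The second is an algebraic substitute for the analysis of tori in $M-\Sigma$ made in \cite{Bar}. The counting argument (Lemmas \ref{free} and \ref{systole}) is a pointed form of the systolic estimates of Cerocchi--Sambusetti \cite{CeS} and, in the hyperbolic case, of Besson--Courtois--Gallot (see \cite{BCGS}). Covering arguments for collapsed manifolds go back to Gromov \cite{Gro}, and \cite{BBBMP} already uses them to avoid Alexandrov spaces. Lemma \ref{three} is a variant of the aspherical case of a theorem of G\'omez-Larra\~naga and Gonz\'alez-Acu\~na \cite{GG}, proved with an equivariant nerve as in \cite{LS}. We prove all these steps in full.

The results we quote are stated in Section 2, and none of them is a statement about collapse. The deepest is geometrization. It serves only to list the manifolds that have to be excluded, and Perelman's part of it is not needed if $M$ is hyperbolic or Haken. The original proof also depends on Perelman's work, to recognize spherical manifolds when the limit is a point.

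\section{Metric Geometry and Group Actions}

We write $B(A,r)$ for the open $r$-neighborhood of a point or set $A$, and we put
\[
\Gamma=\pi_{1}(M),\qquad E=M-\Sigma,\qquad G=\pi_{1}(E).
\]
The universal covers of $M$ and $E$ are $X$ and $\widetilde{E}$. A cone structure lifts to a length metric on each. The \textit{group} of a connected open set $A\subset M$ is the image of $\pi_{1}(A)$ in $\Gamma$. Up to conjugacy, it is the stabilizer of a component of the preimage of $A$ in $X$. An open set, connected or not, is \textit{homotopically trivial} if all its loops are contractible in $M$.

For every cone structure and every $x\in X$ there is a constant $C$ such that
\begin{equation}\label{growth}
\#\{g\in\Gamma\;;\;d(x,gx)\leq R\}\leq Ce^{2R}\qquad\text{for all }R>0.
\end{equation}
Indeed, changing $C$, we may take $x$ nonsingular. A shortest path between nonsingular points avoids the singular lines of angle less than $2\pi$, and the metric is smooth along those of angle $2\pi$. So, up to a null set, $B(x,R)$ is the image of a subset of a hyperbolic $R$-ball under the local isometry given by $\exp_{x}$. Its volume is thus at most $\pi e^{2R}$. The translates of a small ball about $x$ are disjoint, and (\ref{growth}) follows. This is our only use of the bound on the cone angles.

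\begin{theorem}[{\cite[Theorem 1.2.1]{Koj}}]\label{kojima}
If there is a hyperbolic cone structure of type $(M,\Sigma)$, then $E$ admits a complete hyperbolic metric of finite volume.
\end{theorem}

We need only the following standard consequences. The group $G$ is torsion-free and nonabelian. Each nontrivial element of $G$ lies in a unique maximal abelian subgroup, and this subgroup is its own normalizer. The exterior of $\Sigma$ is irreducible and contains no essential disk, annulus or torus. Here a connected surface is \textit{essential} if it is properly embedded, orientable, $\pi_{1}$-injective, not a sphere and not parallel to the boundary.

\begin{theorem}[{Stallings, Epstein, Waldhausen; see \cite[Proposition 2.3.1]{CuS}}]\label{stallings}
If the fundamental group of a compact, orientable, irreducible $3$-manifold acts on a simplicial tree without inversions and with no global fixed vertex, then the manifold contains an essential surface whose fundamental group fixes an edge.
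\end{theorem}

\begin{theorem}\label{action}
If $M$ is neither Seifert fibered nor a $Sol$ manifold, then $X$ is contractible, $\Gamma$ is torsion-free, and one of the following holds:
\begin{enumerate}
\item[i.] $\Gamma$ is a cocompact lattice of isometries of $Y=\HH$;
\item[ii.] $\Gamma$ contains $\mathbb{Z}^{2}$ and acts on a simplicial tree $Y$, without inversions and with no global fixed vertex, so that the fixed set of each nontrivial element has diameter at most $4$.
\end{enumerate}
\end{theorem}

In fact, by geometrization (see \cite[\S1.7]{AFW}), $M$ is hyperbolic or has a nontrivial JSJ decomposition. Hence $\Gamma$ is infinite and $M$ is aspherical. In (ii), $Y$ is the tree of the JSJ decomposition, and the bound $4$ is \cite[Lemma 2.4]{WZ}. The exceptions in that lemma are the manifolds finitely covered by torus bundles, which are Seifert fibered or $Sol$ (see \cite[\S5]{Sco} and \cite[\S1.11]{AFW}).

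Note that $\Gamma$ preserves no geodesic line of $Y$. This is clear in (i). In (ii), $\Gamma$ would act faithfully on the line, and $\mathbb{Z}^{2}$ would embed in the infinite dihedral group.

Finally, we recall the ping-pong lemma for semigroups.

\begin{lemma}[{see \cite[Proposition 11.1]{BF}}]\label{pingpong}
Let $Y$ be $\HH$ or a tree. There is $\tau>0$ such that any two isometries of $Y$ with translation lengths greater than $\tau$ and distinct axes freely generate a free semigroup, possibly after inverting one or both of them.
\end{lemma}

\section{Hyperbolic cone-manifolds with bounded singular length}

Throughout this section $M$ is neither Seifert fibered nor a $Sol$ manifold. We first draw three consequences of this assumption, and then prove Theorem \ref{uniform}.

\subsection{Preliminary results}

For $S\subset\Gamma$, let $S^{n}$ be the set of products of $n$ elements of $S$.

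\begin{lemma}\label{free}
There is an integer $k=k(M)\geq20$ with the following property. If $S$ is a finite symmetric generating set of $\Gamma$ containing $1$, and $\gamma\in S-\{1\}$, then some $a\in\{\gamma^{k},\gamma^{-k}\}$ and some $b\in S^{3k}$ freely generate a free semigroup.
\end{lemma}

\begin{proof}
Let $Y$ be as in Theorem \ref{action}. The positive translation lengths of elements of $\Gamma$ on $Y$ are bounded away from zero. Choose $k\geq20$ so that they all exceed $\tau/k$.

If $\gamma$ translates along an axis, some $s\in S$ does not preserve this axis, and Lemma \ref{pingpong} applies to $\gamma^{k}$ and $s\gamma^{k}s^{-1}$.

Otherwise $Y$ is a tree and $\gamma$ fixes a vertex $v$. Since $\Gamma$ has no global fixed vertex, Serre's lemma \cite[I.6.5]{Ser} gives $h\in S^{2}$ with translation length at least $1$. Put $a=\gamma^{k}$ and $b=h^{10}ah^{-10}\in S^{3k}$, so that $b$ fixes $w=h^{10}v$. Choose a vertex $m\in[v,w]$ at distance at least $5$ from both ends, and let $Y_{v}$ and $Y_{w}$ be the components of $Y-\{m\}$ containing $v$ and $w$. For $n\neq0$ the nontrivial element $a^{n}$ fixes $v$, so it moves $m$. If $y\in Y_{w}$, the point of $[v,a^{n}y]$ at distance $d(v,m)$ from $v$ is $a^{n}m\neq m$. Thus $a^{n}Y_{w}\subset Y_{v}$, and in the same way $b^{n}Y_{v}\subset Y_{w}$. By ping-pong, $a$ and $b$ freely generate a free group.
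\end{proof}

\begin{lemma}\label{systole}
For every $D>0$ there is $r=r(M,D)\in(0,1)$ with the following property. If $M$ has a hyperbolic cone structure in which $\pi_{1}(M,p)$ is generated by loops at $p$ of length at most $D$, then $B(p,3r)$ is homotopically trivial.
\end{lemma}

\begin{proof}
Fix an integer $n>e^{8kD}$ and put $r=D/(6n)$. Let $x\in X$ lie over $p$, write $|g|=d(x,gx)$, and consider the finite generating set $S=\{g\in\Gamma\;;\;|g|\leq D\}$.

Suppose that $|\gamma|<6r$ for some $\gamma\neq1$. Lemma \ref{free} gives $a$ and $b$ with $|a|\leq kD/n$ and $|b|\leq3kD$. For every integer $t\geq1$ the $n^{t}$ elements
\[
a^{j_{1}}b\,a^{j_{2}}b\cdots a^{j_{t}}b,\qquad0\leq j_{1},\ldots,j_{t}<n,
\]
are distinct and move $x$ by at most $4kDt$. By (\ref{growth}), $n^{t}\leq Ce^{8kDt}$ for all $t$, contrary to the choice of $n$.

The translates of $B(x,3r)$ are therefore pairwise disjoint. Their union is the preimage of $B(p,3r)$, so every loop in $B(p,3r)$ lifts to a loop in $X$.
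\end{proof}

\begin{lemma}\label{three}
There is no open cover $M=U\cup V\cup W$ in which $U$ and $V$ are homotopically trivial and every component of $W$ has abelian group.
\end{lemma}

\begin{proof}
Suppose there is one. Cover $X$ by the components of the preimages of $U$, $V$ and $W$, and let $K$ be the nerve of this family. A partition of unity subordinate to $\{U,V,W\}$ gives a $\Gamma$-equivariant map $f:X\rightarrow K$. Put $Z=(X\times K)/\Gamma$. The map $x\mapsto(x,f(x))$ induces a section of the projection $Z\rightarrow M$, so $H_{3}(M)=\mathbb{Z}$ injects into $H_{3}(Z)$. We show that $H_{3}(Z)=0$.

The vertices of $K$ are of three types, which $\Gamma$ preserves, and the vertices of a simplex have distinct types. Hence $\dim K\leq2$. Moreover, a simplex of positive dimension has a vertex of type $U$ or $V$, so its stabilizer is trivial. The vertex stabilizers are abelian. They have infinite index, because $\Gamma$ contains a free semigroup of rank two by Lemma \ref{free}.

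Let $Z_{j}=(X\times K^{(j)})/\Gamma$, where $K^{(j)}$ is the $j$-skeleton. The components of $Z_{0}$ are the quotients of $X$ by vertex stabilizers. They are noncompact $3$-manifolds, so $H_{3}(Z_{0})=0$. For $j=1,2$, the space $Z_{j}$ is obtained from $Z_{j-1}$ by attaching a copy of $X\times\Delta^{j}$ along $X\times\partial\Delta^{j}$ for each orbit of $j$-simplices. As $X$ is contractible, $H_{3}(Z_{j},Z_{j-1})=0$. It follows that $H_{3}(Z)=H_{3}(Z_{2})=0$.
\end{proof}

\subsection{Proof of Theorem \ref{uniform}}

We first choose the constants. Put
\[
r=r(M,3\Lambda),\qquad\delta=\frac{r^{3}}{36\Lambda^{2}}.
\]
For $o\in\HH$ and $h\in\PSL$, let $\|h\|_{o}=\max\{d(y,hy)\;;\;d(o,y)\leq1\}$. This is a proper function of $h$ which vanishes only at the identity, and near the identity it is comparable to the Riemannian distance from $h$ to $1$. The commutator map is smooth and is trivial when either argument is $1$, so $\|[h,h']\|_{o}=O(\|h\|_{o}\|h'\|_{o})$ there. We can thus fix $\eta\in(0,\delta/4)$ such that
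\begin{equation}\label{commutator}
\|[h,h']\|_{o}\leq\tfrac{1}{2}\|h'\|_{o}\qquad\text{whenever }\|h\|_{o},\|h'\|_{o}<\eta.
\end{equation}
The set $\{h\;;\;d(o,ho)\leq1\}$ is compact. Hence there is an integer $\nu\geq1$ such that every list $h_{0},\ldots,h_{\nu}$ in this set satisfies $\|h_{i}^{-1}h_{j}\|_{o}<\eta$ for some $i<j$. By homogeneity, the same $\eta$ and $\nu$ work for all $o$. Put
\[
\varepsilon=\frac{\eta}{2\nu}.
\]

Suppose that a cone structure satisfies (\ref{length}) and has injectivity radius less than $\varepsilon$ at every point of $E$. We shall construct a cover forbidden by Lemma \ref{three}.

\subsubsection{Away from the singularity}

Let $T=\{p\in M\;;\;d(p,\Sigma)>\delta\}$, which may be empty, and let $\widetilde{T}$ be its preimage in $\widetilde{E}$.

\begin{lemma}\label{far}
The stabilizer in $G$ of each component of $\widetilde{T}$ is abelian.
\end{lemma}

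\begin{proof}
Let $\dev:\widetilde{E}\rightarrow\HH$ and $\rho:G\rightarrow\PSL$ be the developing map and the holonomy of the cone structure. Take $x\in\widetilde{T}$ and put $o=\dev(x)$. The geodesics from $x$ are defined up to length $\delta$ and develop to geodesics from $o$. Hence $\dev$ identifies $B(x,\delta)$ with $B(o,\delta)$, preserving the distance to the center. In particular, for $g\in G$,
\begin{equation}\label{develop}
d(x,gx)<\delta\quad\Longrightarrow\quad d(x,gx)=d(o,\rho(g)o)\leq\|\rho(g)\|_{o}.
\end{equation}
Call $g$ \textit{small at} $x$ if $g\neq1$, $d(x,gx)<\eta$ and $\|\rho(g)\|_{o}<\eta$.

Small elements exist. Since $B(x,\varepsilon)$ does not embed in $E$, some $g\neq1$ moves $x$ by less than $2\varepsilon$. Then $1,g,\ldots,g^{\nu}$ move $x$ by less than $\eta$, and their holonomies move $o$ by less than $1$. By the choice of $\nu$, and because $G$ is torsion-free, one of $g,\ldots,g^{\nu}$ is small.

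The closed $\eta$-ball about $x$ is compact, so only finitely many elements are small at $x$. Choose one, $c$, with $\|\rho(c)\|_{o}$ minimal. This minimum is positive by (\ref{develop}). If $g$ is small, then $u=[g,c]$ moves $x$ by less than $4\eta<\delta$, so (\ref{develop}) and (\ref{commutator}) give
\[
d(x,ux)\leq\|\rho(u)\|_{o}\leq\tfrac{1}{2}\|\rho(c)\|_{o}<\eta.
\]
Minimality forces $u=1$. Thus all the elements that are small at $x$ lie in one maximal abelian subgroup $A(x)$ of $G$, and any one of them determines $A(x)$.

An element that is small at $x$ is small at nearby points, so $A(x)$ is constant on each component of $\widetilde{T}$. Also $A(gx)=gA(x)g^{-1}$ for all $g\in G$. The stabilizer of the component of $x$ therefore normalizes $A(x)$, and so is contained in $A(x)$.
\end{proof}

\subsubsection{A component carrying the fundamental group}

We now use the topology of $E$.

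\begin{lemma}\label{carrier}
There is an open cover $M=N\cup W$ such that $N$ is a component of $B(\Sigma,2\delta)$, the group of $N$ is $\Gamma$, and every component of $W$ has abelian group.
\end{lemma}

\begin{proof}
Cover $\widetilde{E}$ by the components of $\widetilde{T}$ and the components of the preimage of $B(\Sigma,2\delta)-\Sigma$. The nerve $\Theta$ of this family is a bipartite graph. It is a tree, because $\widetilde{E}$ is simply connected and the members of the family are open and connected. The group $G$ acts on $\Theta$ without inversions, and the edge stabilizers are abelian by Lemma \ref{far}.

An essential surface with abelian fundamental group is a disk, an annulus or a torus, and the exterior of $\Sigma$ contains none. By Theorem \ref{stallings}, $G$ fixes a vertex $v$ of $\Theta$. As $G$ is nonabelian, $v$ is not a component of $\widetilde{T}$. So $v$ lies over $N-\Sigma$ for some component $N$ of $B(\Sigma,2\delta)$, and $\pi_{1}(N-\Sigma)\rightarrow G$ is onto. Since $G\rightarrow\Gamma$ is onto, the group of $N$ is $\Gamma$.

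Let $W$ be the union of $T$ and the other components of $B(\Sigma,2\delta)$. The only vertex over $N-\Sigma$ is $v$, so the components of the preimage of $W-\Sigma$ in $\widetilde{E}$ correspond to the components of $\Theta-\{v\}$. The stabilizer of such a component fixes the edge that joins it to $v$, and is therefore abelian. Every loop in $W$ can be pushed off $\Sigma$ within $W$, and removing $\Sigma$ disconnects no component of $W$. Hence the components of $W$ have abelian groups.
\end{proof}

\subsubsection{Near the singularity}

It remains to cover $N$ by two homotopically trivial open sets. This is where (\ref{length}) is used.

The set $N$ is a connected union of some of the open sets $B(\Sigma_{j},2\delta)$, which have diameter at most $\LL(\Sigma_{j})+1$. So $N$ has diameter at most $\Lambda$. Given $p\in N$, cut any loop in $N$ based at $p$ into arcs of length at most $1$, and join their ends to $p$ by shortest paths in $M$. Since the group of $N$ is $\Gamma$, this shows that $\pi_{1}(M,p)$ is generated by loops of length at most $2\Lambda+1\leq3\Lambda$. By Lemma \ref{systole},
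\begin{equation}\label{balls}
B(p,3r)\text{ is homotopically trivial for every }p\in N.
\end{equation}

For $0<t\leq1$, the curve $\Sigma_{j}$ is covered by $\lceil\LL(\Sigma_{j})/t\rceil\leq(1+\LL(\Sigma_{j}))/t$ balls of radius $t$ centered on it. Taking $t=r$ and $t=\delta$, and noting that $2\delta\leq r$, we find sets $P,Q\subset\Sigma\cap N$ with
\[
\#P\leq\Lambda/r,\qquad N\subset B(P,2r),\qquad\#Q\leq\Lambda/\delta,\qquad N\subset B(Q,3\delta).
\]
For each $p\in P$ we have
\[
\int_{2r}^{3r}\#\{q\in Q\;;\;|d(p,q)-t|<3\delta\}\,dt\leq6\delta\cdot\#Q\leq6\Lambda.
\]
Hence, for some $t_{p}\in[2r,3r]$, the sphere $F_{p}=\{y\in M\;;\;d(p,y)=t_{p}\}$ meets at most $6\Lambda/r$ of the balls $B(q,3\delta)$, $q\in Q$. Let $F$ be the union of the spheres $F_{p}$. Put $U=N-F$, and let $V$ be the union of those balls $B(q,3\delta)$ which meet $F$. These sets are open, and $N\subset U\cup V$.

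A component of $U$ meets $B(p,2r)$ for some $p\in P$ and misses $F_{p}$, so it lies in $B(p,3r)$. The set $V$ is a union of at most $6\Lambda^{2}/r^{2}$ connected open sets of diameter at most $6\delta$. Each of its components thus has diameter at most $36\Lambda^{2}\delta/r^{2}=r$, and lies in $B(q,3r)$ for some $q\in Q$. By (\ref{balls}), $U$ and $V$ are homotopically trivial.

The cover $M=U\cup V\cup W$ contradicts Lemma \ref{three}. This proves Theorem \ref{uniform}, and with it Theorem \ref{main}.\qed

\section{Applications}

\subsection{Proof of Corollary \ref{cor}}

A closed hyperbolic manifold is neither Seifert fibered nor $Sol$, so Theorem \ref{main} applies. Here alternative (i) of Theorem \ref{action} holds by hypothesis, so the argument needs neither the geometrization of $M$ nor the tree case of Lemma \ref{free}.\qed

\subsection{Volume}

The ball given by Theorem \ref{uniform} has volume at least that of a Euclidean ball of the same radius. This gives the following bound, which may be compared with the bound obtained in \cite{Bar2} for a fixed small link.

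\begin{corollary}
Let $M$ and $\Lambda$ be as in Theorem \ref{uniform}. Every hyperbolic cone structure on $M$ that satisfies (\ref{length}) has volume at least $\frac{4}{3}\pi\,\varepsilon(M,\Lambda)^{3}$, whatever the isotopy class of its singular link.
\end{corollary}

\end{document}
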